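\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Mean field equation with two positive intensities]{A mean field equation with two positive intensities: local masses and the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean field equation for point vortices with two positive intensities on a compact surface.

We give a short, self-contained proof of the theorem of Jevnikar and Yang on its blow-up masses. The proof combines a Pohozaev identity with the planar isoperimetric inequality, and needs neither rescaling nor entire solutions. It also excludes one family of masses from their list, as they had conjectured.
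\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-\Delta u=\rho_1\left(\frac{h_1e^{u}}{\int_M h_1e^{u}\,dV_g}-1\right)+a\rho_2\left(\frac{h_2e^{au}}{\int_M h_2e^{au}\,dV_g}-1\right)
\end{equation}
on a closed connected surface $(M,g)$ of unit area. Here $a\in(0,1)$, $\rho_1,\rho_2>0$, and the weights $h_1,h_2$ are smooth and positive. It arises in Onsager's statistical theory of two-dimensional turbulence when the vortices have intensities $1$ and $a$, see \cite{sa-su}.

For $\rho_2=0$ one recovers the standard mean field equation, for which each blow-up point carries the mass $8\pi$ \cite{bm,li-sha,li}. The sinh-Gordon case $a=-1$ is quantized as well, see \cite{jwy}. For an arbitrary distribution of intensities, Ohtsuka, Ricciardi and Suzuki \cite{ors} proved a concentration-compactness alternative and a quadratic identity for the masses. For two intensities, quantization was obtained in \cite{rtzz} under smallness assumptions. The masses of \eqref{eq} were described for all values of the parameters by Jevnikar and Yang \cite[Theorem 1.1]{jy}. Our aim is a simple proof of their theorem.

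Let $u_k$ be solutions to \eqref{eq} with $\int_M u_k\,dV_g=0$ and with parameters $\rho_{i,k}\to\rho_i$. Put
\[
u_{1,k}=u_k-\log\int_M h_1e^{u_k}\,dV_g,\qquad
u_{2,k}=au_k-\log\int_M h_2e^{au_k}\,dV_g .
\]
Let $S_i$ be the set of $p\in M$ such that $u_{i,k}(x_k)\to+\infty$ for some $x_k\to p$, and let $S=S_1\cup S_2$. Finally, set
\[
\gamma_a=\frac{8\pi}{a^2}-\frac{16\pi}{a},
\]
which is positive exactly when $a<\frac12$.

\begin{theorem}\label{th:main}
Along a subsequence, one of the following holds.
\begin{enumerate}
\item (compactness) $S$ is empty and $\sup_k\|u_k\|_{L^\infty(M)}<\infty$.
\item (blow-up) $S$ is finite and non-empty. For $i=1,2$ we have, as measures,
\begin{equation}\label{limit}
\rho_{i,k}h_ie^{u_{i,k}}\rightharpoonup r_i+\sum_{p\in S_i}m_i(p)\delta_p,
\end{equation}
with $r_i\in L^1(M)\cap L^\infty_{loc}(M\setminus S_i)$ and
\[
m_i(p)=\lim_{r\to0}\lim_{k\to\infty}\rho_{i,k}\int_{B_r(p)}h_ie^{u_{i,k}}\,dV_g .
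\]
At each $p\in S$ the masses $m_i=m_i(p)$ satisfy
\begin{equation}\label{identity}
(m_1+am_2)^2=8\pi(m_1+m_2),
\end{equation}
and they are restricted as follows.
\begin{itemize}
\item[(a)] For $a\ge\frac12$, either $(m_1,m_2)$ is one of $(8\pi,0)$, $(0,8\pi/a^2)$, or
\[
0<m_1<8\pi,\qquad 0<m_2<\frac{8\pi}{a^2},\qquad m_1+am_2>8\pi .
\]
\item[(b)] For $a<\frac12$, either $(m_1,m_2)$ is one of $(8\pi,0)$, $(0,8\pi/a^2)$, $(8\pi,\gamma_a)$, or
\[
0<m_1<8\pi,\qquad \gamma_a<m_2<\frac{8\pi}{a^2},\qquad m_1+am_2>\frac{8\pi}{a}-8\pi .
\]
\end{itemize}
\end{enumerate}
\end{theorem}

Two comments are in order.

\begin{remark}
For $a<\frac12$, the list in \cite{jy} also contains the solutions of \eqref{identity} with $m_1=8\pi n$, where $n\ge2$ is an integer. Theorem \ref{th:main} shows that these never occur, as conjectured in \cite[Remark 1.5]{jy}. The rest of the statement is the same as in \cite{jy}.
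\end{remark}

\begin{remark}
For $a\ge\frac12$ the classification follows from \eqref{identity} alone. For $a<\frac12$ it does not, because \eqref{identity} then has an arc of positive solutions with $m_1>8\pi$, joining $(8\pi,0)$ to $(8\pi,\gamma_a)$. This arc is the difficulty in the theorem.
\end{remark}

The proof in \cite{jy} adapts the method of \cite{lwz,jwy}. It selects bubbling disks, uses the known masses of entire solutions to three limit equations, follows the fast or slow decay of each component across the necks, and merges the disks group by group. We replace these steps by the single inequality
\begin{equation}\label{key}
2am_1m_2+a^2m_2^2\ge 8\pi m_2 .
\end{equation}
Subtracting \eqref{key} from \eqref{identity} leaves $m_1^2\le8\pi m_1$, which removes the whole arc. We obtain \eqref{key} from the isoperimetric inequality for the superlevel sets of $u_k$ in a fixed disk. These sets need not be connected, so the number, positions and scales of the bubbles play no role.

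The tools are classical. The level set computation is the one behind the Alexandrov--Bol inequality \cite{ban} and Ding's lemma \cite{ch-li}. Formally, \eqref{key} is Alexandrov's inequality for the metric $\rho_{2,k}h_2e^{u_{2,k}}g$ with the boundary length neglected. Bartolucci and Castorina \cite{bc} and Tarantello \cite{tar} used inequalities of this type to bound from below the blow-up mass of the closely related cosmic string equation. For entire solutions of Liouville systems, isoperimetry was combined with the Pohozaev identity in \cite{ck}, and mass bounds analogous to $m_1\le8\pi$ appear in \cite{csw}. The alternative in Theorem \ref{th:main} and the identity \eqref{identity} go back to \cite{ors}. We prove them here too, by the Brezis--Merle argument \cite{bm} and the symmetrization method of \cite{se-su,ors}. Our contribution is the observation that \eqref{key} can be proved directly for the local masses, and that nothing more is needed.

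The compactness theorem of \cite{jy} follows in a few lines.

\begin{theorem}\label{th:comp}
Let $a<\frac12$. The solutions to \eqref{eq} with zero average are bounded in $L^\infty(M)$, uniformly for $(\rho_1,\rho_2)$ in compact subsets of $\big((0,\infty)\setminus8\pi\N\big)\times(0,\gamma_a)$.
\end{theorem}

This bound is all that the existence theorem \cite[Theorem 1.3]{jy} takes from the blow-up analysis. We do not revisit its min-max argument.

In Section \ref{sec:blow-up} we first prove \eqref{identity} and \eqref{key} for a problem in the unit disk, and then deduce Theorems \ref{th:main} and \ref{th:comp}.

\medskip
\begin{center}\textbf{Notation}\end{center}
\medskip

We write $d$ for the distance on $M$, $B_r(p)$ for geodesic balls, and $B_r$ for the disk of radius $r$ about $0\in\R^2$. Area and length are both denoted by $|\cdot|$, and $t_+=\max\{t,0\}$. Constants $C$, including those implicit in $O(\cdot)$, may change at each occurrence and never depend on $k$.

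\section{Blow-up analysis}\label{sec:blow-up}

We begin with the local problem. Let $u_k$ solve
\begin{equation}\label{seq}
-\Delta u_k=f_k-b_k\quad\text{in }B_1,
\end{equation}
where
\[
f_k=f_{1,k}+af_{2,k},\qquad f_{1,k}=V_{1,k}e^{u_k},\qquad f_{2,k}=V_{2,k}e^{au_k},
\]
and all functions are smooth on $\overline B_1$. We assume that
\begin{gather}
0<V_{i,k}\le C,\qquad |\nabla\log V_{i,k}|\le C,\qquad 0\le b_k\le C,\qquad \int_{B_1}f_k\le C,\label{a1}\\
|u_k|\le C_r\quad\text{in }\overline B_1\setminus B_r,\quad\text{for every }r\in(0,1),\label{a2}
\end{gather}
and that $f_{i,k}\,dx$ converges weakly to a measure $\mu_i$. The local masses are $m_i=\mu_i(\{0\})$. Since $\mu_i$ has a locally bounded density away from $0$, we have $\int_{B_r}f_{i,k}\to\mu_i(B_r)$ for every $r\in(0,1)$.

\begin{theorem}\label{th:local}
Under these assumptions $(m_1,m_2)$ satisfies \eqref{identity}, and $m_1\le8\pi$.
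\end{theorem}

This is a consequence of the next two propositions. In their proofs $C$ is also independent of the radius $r$.

\begin{proposition}\label{pr:iso}
We have $2am_1m_2+a^2m_2^2\ge8\pi m_2$.
\end{proposition}

\begin{proof}
Fix $r\in(0,1)$. By \eqref{a2} there is $T=T(r)$ such that $u_k<T$ on $\partial B_r$ for all $k$. We omit the index $k$ for the moment and set, for $t\ge T$,
\[
\Omega_t=\{x\in B_r:u(x)>t\},\quad F(t)=\int_{\Omega_t}f_2,\quad A_i=\int_{B_r}f_i,\quad \lambda=\min_{\overline B_r}V_2 .
\]
By Sard's theorem, almost every $t>T$ is a regular value of $u$. For such $t$, the set $\Omega_t$ is smooth and compactly contained in $B_r$. The divergence theorem and $b\ge0$ give
\[
\int_{\partial\Omega_t}|\nabla u|=-\int_{\Omega_t}\Delta u\le A_1+aF(t),
\]
and the coarea formula gives
\[
-F'(t)=\int_{\partial\Omega_t}\frac{f_2}{|\nabla u|}\ge\lambda e^{at}\int_{\partial\Omega_t}\frac1{|\nabla u|}.
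\]
We multiply these estimates and apply the Cauchy--Schwarz and isoperimetric inequalities:
\[
-\frac{d}{dt}\Big(A_1F+\frac a2F^2\Big)\ge\lambda e^{at}|\partial\Omega_t|^2\ge4\pi\lambda e^{at}|\Omega_t| .
\]
The function $A_1F+\frac a2F^2$ is non-negative and non-increasing. Hence the integral of the left-hand side over $(T,\infty)$ is at most the value of this function at $T$. Since $F(T)\le A_2$, we get
\[
A_1A_2+\frac a2A_2^2\ge4\pi\lambda\int_T^\infty e^{at}|\Omega_t|\,dt=\frac{4\pi\lambda}{a}\int_{B_r}\big(e^{au}-e^{aT}\big)_+ .
\]
By \eqref{a1}, $e^{-Cr}V_2\le\lambda\le C$ in $B_r$. Restricting the last integral to $B_s$, with $0<s<r$, we find
\[
2aA_1A_2+a^2A_2^2\ge8\pi e^{-Cr}\int_{B_s}f_2-Ce^{aT}s^2 .
\]
Now let $k\to\infty$ and then $s\to0$, keeping $r$ and $T$ fixed. This yields
\[
2a\,\mu_1(B_r)\mu_2(B_r)+a^2\mu_2(B_r)^2\ge8\pi e^{-Cr}m_2 .
\]
It remains to let $r\to0$.
\end{proof}

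\begin{proposition}\label{pr:poh}
We have $(m_1+am_2)^2=8\pi(m_1+m_2)$.
\end{proposition}

\begin{proof}
The function
\[
w_k(x)=u_k(x)+\frac1{2\pi}\int_{B_1}\log|x-y|\,f_k(y)\,dy
\]
solves $\Delta w_k=b_k$, and it is uniformly bounded on $\partial B_1$ by \eqref{a1} and \eqref{a2}. The maximum principle and the interior gradient estimate give $|\nabla w_k|\le C$ in $B_{1/2}$. Let $E_k=f_{1,k}+f_{2,k}$, so that $f_k\le E_k\le f_k/a$. In $B_{1/2}$ we then have
\begin{equation}\label{grad}
\nabla E_k=f_k\nabla u_k+O(E_k)=-\frac{f_k(x)}{2\pi}\int_{B_1}\frac{x-y}{|x-y|^2}f_k(y)\,dy+O(E_k).
\end{equation}

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For $0<r<\frac1{16}$ let $X(x)=\chi(x/r)\,x$, so that $|X|\le Cr$ and $|DX|\le C$. Test \eqref{grad} with $X$, integrate by parts on the left, and symmetrize in $x,y$ on the right. The result is
\[
\int_{B_1}E_k\operatorname{div}X=\frac1{4\pi}\int_{B_1}\int_{B_1}K(x,y)f_k(x)f_k(y)\,dx\,dy+O(r),
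\]
where
\[
K(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
Both $\operatorname{div}X$ and $K$ are bounded by $C$. Moreover $\operatorname{div}X=2$ on $B_r$ and $K=1$ on $B_r\times B_r$. Outside $B_{\sqrt r}\times B_{\sqrt r}$ we have $|K|\le C\sqrt r$: there $K\ne0$ forces one of the two points to lie in $B_{2r}$, and then $|x-y|\ge\sqrt r/2$. Therefore
\[
\left|2\int_{B_r}E_k-\frac1{4\pi}\Big(\int_{B_r}f_k\Big)^2\right|\le C\int_{B_{\sqrt r}\setminus B_r}E_k+C\sqrt r .
\]
Let $k\to\infty$ and then $r\to0$. The right-hand side tends to zero because $\mu_i(B_{\sqrt r}\setminus\{0\})\to0$, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Subtracting the inequality of Proposition \ref{pr:iso} from the identity of Proposition \ref{pr:poh} gives $m_1^2\le8\pi m_1$.
\end{proof}

We now return to the surface.

\begin{proof}[Proof of Theorem \ref{th:main}]
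On $M$ we write $f_{i,k}=\rho_{i,k}h_ie^{u_{i,k}}$ and $f_k=f_{1,k}+af_{2,k}$. Since $\int_Mf_{i,k}\,dV_g=\rho_{i,k}$, we may assume that $f_{i,k}\,dV_g\rightharpoonup\mu_i$. The Green function of $M$ equals $-\frac1{2\pi}\log d(x,y)+O(1)$, so
\begin{equation}\label{green}
u_k(x)=\frac1{2\pi}\int_M\log\frac1{d(x,y)}\,f_k(y)\,dV_g(y)+O(1).
\end{equation}
In particular $u_k\ge-C$. Thus the denominators in \eqref{eq} stay away from zero, and
\begin{equation}\label{upper}
u_{i,k}\le u_k+C,\qquad f_k\le Ce^{u_k}.
\end{equation}

\medskip
\noindent\emph{Step 1: the alternative.}
Let $\Sigma$ be the finite set of points $p$ with $(\mu_1+a\mu_2)(\{p\})\ge4\pi$. If $p\notin\Sigma$, there are $r\in(0,\frac14)$ and $\theta<4\pi$ such that $\theta_k:=\int_{B_{2r}(p)}f_k\,dV_g\le\theta$ for large $k$. Fix $q\in(1,4\pi/\theta)$. By \eqref{green} and Jensen's inequality,
\[
e^{qu_k(x)}\le C_r\int_{B_{2r}(p)}d(x,y)^{-\frac{q\theta}{2\pi}}\,\frac{f_k(y)}{\theta_k}\,dV_g(y),\qquad x\in B_r(p).
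\]
Since $\frac{q\theta}{2\pi}<2$, integrating in $x$ and using \eqref{upper} shows that $f_k$ is bounded in $L^q(B_r(p))$. H\"older's inequality in \eqref{green} then bounds $u_k$ in $B_{r/2}(p)$. Hence $u_k$ is bounded in $L^\infty_{loc}(M\setminus\Sigma)$, and $S\subset\Sigma$ by \eqref{upper}.

Conversely, if $p\notin S_i$, some subsequence of $u_{i,k}$ is bounded above on a ball around $p$, so $\mu_i$ has a bounded density on that ball. This gives $\Sigma\subset S$. As $S_i$ is finite, it also gives \eqref{limit}, with $r_i\in L^1(M)\cap L^\infty_{loc}(M\setminus S_i)$ and $m_i(p)=\mu_i(\{p\})$. If $S=\Sigma$ is empty, we are in case (1).

\medskip
\noindent\emph{Step 2: the masses.}
Let $p\in S$. Choose isothermal coordinates centered at $p$, with $g=e^\psi|dx|^2$ on a neighborhood of $\overline B_1$ containing no other point of $S$. Then $u_k$ solves \eqref{seq} with
\[
V_{1,k}=\frac{\rho_{1,k}h_1e^\psi}{\int_Mh_1e^{u_k}\,dV_g},\qquad
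V_{2,k}=\frac{\rho_{2,k}h_2e^\psi}{\int_Mh_2e^{au_k}\,dV_g},\qquad
b_k=(\rho_{1,k}+a\rho_{2,k})e^\psi .
\]
Assumption \eqref{a1} holds because the denominators stay away from zero, and \eqref{a2} holds by Step 1. By Theorem \ref{th:local}, the masses $m_i=m_i(p)$ satisfy \eqref{identity} and $m_1\le8\pi$. They are not both zero, since $p\in\Sigma$.

If one mass vanishes, \eqref{identity} gives $(8\pi,0)$ or $(0,8\pi/a^2)$. Suppose both are positive, and let $m=m_1+am_2$. Then $m<m_1+m_2<m/a$, so \eqref{identity} yields $8\pi<m<8\pi/a$. In particular $m_2<8\pi/a^2$. Next, write \eqref{identity} as
\[
m_1(8\pi-m_1)=m_2\,(a^2m_2+2am_1-8\pi).
\]
If $m_1=8\pi$, then $m_2=\gamma_a$, which requires $a<\frac12$. If $m_1<8\pi$, then $am_2>8\pi/a-2m_1$, whence $m_2>\gamma_a$ and $m>8\pi/a-8\pi$. This proves (a) and (b).
\end{proof}

Finally we derive the compactness property. The vanishing of $r_1$ comes from Fatou's lemma, as in \cite{rtzz}.

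\begin{proof}[Proof of Theorem \ref{th:comp}]
Suppose that $\|u_k\|_{L^\infty(M)}\to\infty$ while $\rho_{1,k}\to\rho_1\notin8\pi\N$ and $\rho_{2,k}\to\rho_2<\gamma_a$. Along a subsequence we are in case (2) of Theorem \ref{th:main}. Since $m_2(p)\le\rho_2<\gamma_a$, the masses are $(8\pi,0)$ at every $p\in S$. Fix one such $p$. The kernel in \eqref{green} is bounded below, so
\[
\liminf_{k\to\infty}u_k(x)\ge-4\log d(x,p)-C\qquad\text{for }x\ne p .
\]
By Fatou's lemma, $\int_Mh_1e^{u_k}\,dV_g\to\infty$. As $u_k$ is locally bounded on $M\setminus S$, it follows that $r_1\equiv0$. Then \eqref{limit} gives $\rho_1=8\pi\,\#S$, a contradiction.
\end{proof}

\end{document}
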